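\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{Theorem}\textbf{\theTheorem.}\ }
\newcommand{\heading}[1]{\par\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lie}{\mathsf L}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}

\title{Complete integrability in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mishchenko--Fomenko conjecture, proved by Sadetov in characteristic zero, says that the dual of a Lie algebra carries a completely integrable polynomial system. We prove it for all restricted Lie algebras in every positive characteristic, in the strong form that every independent commuting family can be completed.

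This follows from a necessary and sufficient condition, in terms of the Cartier operator, for all Hamiltonians on a Poisson variety to be integrable. The same criterion gives a rational Lagrangian fibration on every irreducible symplectic variety in characteristic $p$. By iterating it we obtain a result in characteristic zero: at an equilibrium which is nonresonant modulo $p$, a $p$-adic Hamiltonian has a complete set of first integrals with integral coefficients.
\end{abstract}

\section*{Introduction}

In 2004 Sadetov~\cite{Sad} proved the following conjecture of Mishchenko and Fomenko, who had treated the semisimple case in~\cite{MF}. An exposition can be found in~\cite{Bol}.

\begin{Theorem}\label{sadetov}
Let $\g$ be a finite-dimensional Lie algebra over a field of characteristic zero. Then the symmetric algebra $S(\g)$ contains
\[ b(\g)=\tfrac12(\dim\g+\ind\g) \]
algebraically independent elements in involution.
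\end{Theorem}

\noindent
Elements are \emph{in involution} if their Poisson brackets vanish. The index $\ind\g$ is the corank of the matrix $([x_i,x_j])$ over $\Frac S(\g)$, where $(x_i)$ is a basis of $\g$.

\para
In characteristic $p$ all $p$-th powers are Poisson central, so algebraic independence is too weak a requirement. We call functions \emph{independent} if their differentials are linearly independent at the generic point. In characteristic zero this changes nothing, and in every characteristic an independent family in involution has at most $b(\g)$ members.

Sadetov's proof uses the structure theory of Lie algebras to reduce to the semisimple case, where the method of argument shift applies. Reduction modulo $p$ carries the result over to large primes. It does not reach, for instance, the simple algebras of Cartan type, and in characteristics $2$ and $3$ the simple Lie algebras have not been classified. To our knowledge the problem has remained open in positive characteristic. Our first result settles it for restricted Lie algebras, that is, for the Lie algebras of group schemes.

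\begin{Theorem}\label{MF}
Let $\g$ be a finite-dimensional restricted Lie algebra over any field of characteristic $p>0$. Every independent family in involution in $S(\g)$, possibly empty, extends to such a family with $b(\g)$ members.
\end{Theorem}

\para\textbf{Remark.}
The extension property has no counterpart in characteristic zero, where it would make every polynomial Hamiltonian integrable. It also fails for some non-restricted Lie algebras, see~(\ref{nonrestricted}). We do not decide whether every non-restricted Lie algebra has at least one family of size $b(\g)$.

\para\textbf{Poisson fields.}
Theorem~\ref{MF} is an instance of a general statement. Let $K$ be a field of characteristic $p$ with a Poisson bracket of rank $2r$, and assume that $K$ is finite over its Poisson center $Z$. The function field of any Poisson variety is an example. A subfield $Z\subset L\subset K$ is \emph{Lagrangian} if its elements are in involution and $[K:L]=p^r$. On a variety, Lagrangian subfields correspond to rational completely integrable systems.

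When $[K:Z]=p^{2r}$, the bracket is given by a symplectic form $\omega\in\Omega^2_{K/Z}$. The Cartier operator associates to $\omega$ a second $2$-form $C\omega$, with coefficients in an algebraic closure $\Kb$; see~(\ref{cartier}). We write $X_f=\{f,-\}$ and call such derivations \emph{Hamiltonian}.

\begin{Theorem}\label{criterion}
For $K$ as above, the following statements are equivalent.
\begin{itemize}
\item[(1)] Every subset of $K$ in involution lies in a Lagrangian subfield.
\item[(2)] Every element of $K$ lies in a Lagrangian subfield.
\item[(3)] $[K:Z]=p^{2r}$, and $C\omega=\mu\omega$ for some $\mu\in\Kb$.
\item[(4)] There is $z\in Z$ such that $X_f^p-zf^{p-1}X_f$ is Hamiltonian for all $f\in K$.
\item[(5)] For every $f\in K$ there are $a,g\in K$ with $X_f^p=aX_f+X_g$.
\end{itemize}
\end{Theorem}

\para\textbf{Remark.}
Several ingredients are known. For an exact symplectic form, the fact that $X_f^p$ is Hamiltonian underlies the restricted Poisson algebras of Bezrukavnikov and Kaledin~\cite{BK}; see also~\cite{BYZ}. Our proof of $(3)\Rightarrow(4)$ uses their restricted contraction operator. The observation that iterated $p$-th powers produce commuting Hamiltonians on affine space is, as we recall it, due to Kontsevich; compare~\cite{Kon}. The Poisson structure of $S(\g)$ for restricted $\g$ was studied by Premet and Skryabin~\cite{PS}. The Darboux theorems of~\cite{BK,BKTV} give commuting coordinates for restricted symplectic forms after a flat base change. Theorem~\ref{criterion} requires no base change and no genericity of the Hamiltonian, and it determines exactly which brackets have the extension property.

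\para\textbf{Lagrangian fibrations.}
Voisin~\cite{Voi} studied complex hyperk\"ahler manifolds that are covered by Lagrangian subvarieties. It is not known whether all projective ones are. In positive characteristic the analogous question has an affirmative answer, and the covering can be taken to be a rational fibration. For examples of varieties satisfying the hypothesis below, see~\cite{FL}.

\begin{Theorem}\label{fibration}
Let $M$ be a smooth projective variety of dimension $2n$ over an algebraically closed field of characteristic $p>0$. Assume that $H^0(M,\Omega^2_M)$ is spanned by a closed nondegenerate form. Then there is a dominant separable rational map $M\dashrightarrow B$, with $\dim B=n$, whose generic fiber is geometrically integral and Lagrangian.
\end{Theorem}

\noindent
There is no assumption on the Picard group of $M$. We make no claim that these fibrations lift to characteristic zero.

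\para\textbf{First integrals over the Witt vectors.}
Near a nonresonant equilibrium, on the other hand, the integrals do lift. Let $k$ be a perfect field of characteristic $p$ and let $W=W(k)$. Give
\[ R=W[[x_1,\dots,x_n,y_1,\dots,y_n]] \]
the standard bracket, with $\{x_i,y_j\}=\delta_{ij}$, and write $O(3)$ for terms of degree at least three. Consider
\begin{equation}\label{H}
H=\sum_{i=1}^n\lambda_ix_iy_i+O(3)\in R.
\end{equation}
If the $\lambda_i$ are linearly independent over $\mathbb Q$, Birkhoff's normal form~\cite{Bir} provides formal first integrals. Their construction divides by the numbers $\sum\lambda_iw_i$ with $w\in\ZZ^n\setminus\{0\}$. In the real analytic setting Siegel~\cite{Sie} showed that such integrals diverge in general. Small divisors also occur over $W$ (compare~\cite{HY}), since these numbers are divisible by arbitrarily large powers of $p$. We show that the denominators cancel.

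\begin{Theorem}\label{padic}
Assume that $\lambda_1,\dots,\lambda_n$ are linearly independent over $\Fp$ after reduction modulo $p$. Let $H$ be any series of the form~\eqref{H}.
\begin{itemize}
\item[(a)] There are $J_i=x_iy_i+O(3)$ in $R$ such that $H,J_1,\dots,J_n$ are in involution. In particular $H$ is analytically integrable on the whole open unit polydisc.
\item[(b)] If $H$ is a polynomial, then for every $e\geq1$ there are polynomials $F_i=x_iy_i+O(3)$ over $W$ such that $H,F_1,\dots,F_n$ are in involution modulo $p^e$.
\end{itemize}
If the reductions of the $\lambda_i$ are linearly dependent over $\Fp$, both statements fail for some polynomial $H$ of the form~\eqref{H}.
\end{Theorem}

\para
Section~\ref{sec:background} recalls the calculus of derivations and differential forms in characteristic $p$. Section~\ref{sec:poisson} introduces Poisson fields and relates them to integrable systems. Theorem~\ref{criterion} is proved in Section~\ref{sec:criterion}, and Theorems~\ref{MF}, \ref{fibration} and~\ref{padic} are deduced from it in Section~\ref{sec:applications}.

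\section{Background on derivations in positive characteristic}\label{sec:background}

\para\label{jacobson}
Let $K$ be a field of characteristic $p$ and let $Z\supset K^p$ be a subfield with $[K:Z]=p^N<\infty$. Fix a $p$-basis $t_1,\dots,t_N$ of $K$ over $Z$. The spaces $T=\Der_Z(K)$ and $\Omega^1=\Omega^1_{K/Z}$ are dual, of dimension $N$ over $K$. For an intermediate field $L$, the span $K\,dL\subset\Omega^1$ has dimension $\log_p[L:Z]$.

Jacobson's theorem~\cite{Jac} states that $L\mapsto\Der_L(K)$ is a bijection from the intermediate fields to the $K$-subspaces of $T$ closed under brackets and $p$-th powers. The inverse takes a subspace to its field of constants, and $\dim_K\Der_L(K)=\log_p[K:L]$.

\para\label{powers}
We use three classical identities of Jacobson and Hochschild. For derivations $X,Y$ of a commutative $\Fp$-algebra and an element $a$ of it,
\begin{align}
(X+Y)^p&=X^p+Y^p+\Lambda(X,Y),\label{sum}\\
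(aX)^p&=a^pX^p+(aX)^{p-1}(a)\,X,\label{scalar}\\
(X+a)^p&=X^p+X^{p-1}(a)+a^p.\label{operator}
\end{align}
Here $\Lambda$ is a Lie polynomial over $\Fp$, and~\eqref{operator} is an identity of operators. By the first two, a subspace of $T$ closed under brackets is closed under $p$-th powers as soon as it contains the $p$-th powers of a spanning set.

\para\label{derham}
Put $\ell_i=dt_i/t_i$. The de Rham complex $\Omega^\bullet$ is the tensor product over $Z$ of the complexes $Z[t_i]\to Z[t_i]\,\ell_i$. Hence the products $\ell_{i_1}\wedge\dots\wedge\ell_{i_j}$ with $i_1<\dots<i_j$ form a $Z$-basis of its cohomology.

Write $\iota_X$ for contraction and $\Lie_X$ for the Lie derivative, with the convention $\omega(X,Y)=\iota_Y\iota_X\omega$. The \emph{restricted contraction} of~\cite{BK} is the $Z$-linear operator
\[ \kappa_X=\iota_{X^p}-\Lie_X^{p-1}\iota_X. \]
We have $d\kappa_X+\kappa_Xd=\Lie_{X^p}-\Lie_X^p=0$. Thus $\kappa_X$ takes closed forms to closed forms and exact forms to exact forms. It kills exact $1$-forms, and it takes closed $1$-forms to elements of $Z$. The next lemma is the relation between $\kappa_X$ and the Cartier operator found in~\cite{BK}. We include a proof valid for all $p$.

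\begin{Lemma}\label{kappa}
Let $X,Y\in T$.
\begin{itemize}
\item[(a)] For $a\in K^\times$ we have $\kappa_X(da/a)=(X(a)/a)^p$.
\item[(b)] A closed $1$-form killed by $\kappa_Y$ for every $Y\in T$ is exact.
\item[(c)] If $\omega=\sum_{i<j}c_{ij}\,\ell_i\wedge\ell_j+d\theta$ with $c_{ij}\in Z$, then
\[ \kappa_Y\kappa_X\omega=\sum_{i<j}c_{ij}\,\bigl((\ell_i\wedge\ell_j)(X,Y)\bigr)^p. \]
\end{itemize}
\end{Lemma}

\begin{proof}
Put $u=X(a)/a$. The operator $X+u$ equals $a^{-1}\circ X\circ a$, so its $p$-th power is $X^p+X^p(a)/a$. Comparison with~\eqref{operator} gives (a). For (b), write the form as $\sum c_i\ell_i+dg$ with $c_i\in Z$. By (a), its image under $\kappa_Y$ for $Y=t_i\,\partial/\partial t_i$ is $c_i$.

For (c), let $\alpha,\beta$ be closed $1$-forms, and put $u_a=X^a(\alpha(X))$ and $v_b=X^b(\beta(X))$. Then $\Lie_X^{a+1}\alpha=du_a$ and $\Lie_X^{b+1}\beta=dv_b$. The Leibniz rule and the congruence $\binom{p-1}{j}\equiv(-1)^j$ give
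\[
\Lie_X^{p-1}(u_0\beta-v_0\alpha)=u_{p-1}\beta-v_{p-1}\alpha+\sum_{a+b=p-2}(-1)^{b+1}d(u_av_b).
\]
Therefore $\kappa_X(\alpha\wedge\beta)$ differs from $\kappa_X(\alpha)\beta-\kappa_X(\beta)\alpha$ by an exact form. The form $\kappa_Xd\theta$ is exact as well. Now apply $\kappa_Y$ and use (a).
\end{proof}

\para\label{cartier}
Every closed $2$-form $\omega$ can be written as in Lemma~\ref{kappa}(c). We define
\[ C\omega=\sum_{i<j}c_{ij}^{1/p}\,\ell_i\wedge\ell_j\in\Kb\otimes_K\Omega^2. \]
This form is characterized by the identity
\begin{equation}\label{Cdef}
C\omega(X,Y)^p=\kappa_Y\kappa_X\omega\in Z\qquad(X,Y\in T).
\end{equation}
It vanishes if and only if $\omega$ is exact. For $Z=K^p$ it has coefficients in $K$, and $C$ is the usual Cartier operator.

\section{Poisson fields}\label{sec:poisson}

\para\textbf{Definition.}
A \emph{Poisson field} is a field $K$ of characteristic $p$ with a Lie bracket which is a derivation in each variable, and such that $K$ is finite over
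\[ Z=\{f\in K: X_f=0\}. \]
We require $\{f,f\}=0$ also when $p=2$. Since $Z\supset K^p$, the notation of Section~\ref{sec:background} applies.

There is an alternating form $\pi$ on $\Omega^1$ with $\pi(df,dg)=\{f,g\}$. Its rank $2r$ is the \emph{rank} of $K$. The associated map $\pi^\sharp\colon\Omega^1\to T$ sends $df$ to $X_f$. Its image $\cS$ has dimension $2r$ and is closed under brackets, and the field of constants of $\cS$ is $Z$.

\para\label{lagrangian}
Let $Z\subset L\subset K$ be a subfield in involution, and let $\cL\subset\cS$ be the $K$-span of the $X_f$ with $f\in L$. The space $K\,dL$ is isotropic for $\pi$, and $\cL=\pi^\sharp(K\,dL)$. An isotropic subspace has dimension at most $N-r$, and its image under $\pi^\sharp$ has dimension at most $r$. Hence
\[ [K:L]\geq p^r,\qquad \dim_K\cL\leq r. \]
Suppose that $L$ is Lagrangian, so that $[K:L]=p^r$. Then $K\,dL$ is maximal isotropic and $\dim_K\cL=r$. Since $\cL$ kills $L$, we get $\cL=\Der_L(K)$.

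\para\label{form}
By Jacobson's theorem, $\cS$ is closed under $p$-th powers if and only if $\cS=T$, that is, $[K:Z]=p^{2r}$. In this case $\pi$ is nondegenerate, and we define $\omega\in\Omega^2$ by
\[ \iota_{X_f}\omega=df. \]
The Jacobi identity gives $\Lie_{X_f}\omega=0$. It follows that $\iota_{X_f}d\omega=0$ for all $f$, so $\omega$ is closed.

\para\label{dictionary}
Let $A$ be a domain over a field $k$ of characteristic $p$, with a $k$-bilinear Poisson bracket. Assume that $K=\Frac A$ is finitely generated over $k$. Put $F=kK^p\subset Z$ and $d=\dim_K\Omega^1_{K/k}$, so that $[K:F]=p^d$. When $K/k$ is separable, $d$ is the transcendence degree.

Elements $f_1,\dots,f_m$ are independent if and only if $[F(f_1,\dots,f_m):F]=p^m$. We call an independent family in involution \emph{complete} if it has $d-r$ members. By~(\ref{lagrangian}), a complete family generates a Lagrangian subfield over $F$.

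\begin{Lemma}\label{complete}
If $K$ satisfies condition (1) of Theorem~\ref{criterion}, then every independent family in involution in $A$ extends to a complete family in $A$.
\end{Lemma}

\begin{proof}
Choose a Lagrangian subfield $L$ containing the family. Then $[L:F]=p^{d-r}$, and the family extends to a $p$-basis of $L$ over $F$. Replace each new member $a/b$, where $a,b\in A$, by $b^p\cdot a/b\in A$. The result is again a $p$-basis of $L$ over $F$.
\end{proof}

\noindent
To verify condition (5) we use the following fact. For odd $p$ it belongs to the theory of restricted Poisson algebras~\cite{BK,BYZ}.

\begin{Lemma}\label{subring}
Let $A$ be a Poisson algebra over $\Fp$, and let $A^\natural$ be the set of $f\in A$ such that $X_f^p=X_g$ for some $g\in A$. Then $A^\natural$ is a subring containing the Poisson center. If $A$ is a domain and $A^\natural=A$, then $K^\natural=K$ for $K=\Frac A$.
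\end{Lemma}

\begin{proof}
The set $A^\natural$ contains the center, and it is closed under sums by~\eqref{sum}. Since $X_f(f)=0$, we have $X_{f^2}^p=(2fX_f)^p=2f^pX_f^p$. Thus $A^\natural$ is closed under squares, and hence under products if $p$ is odd. For $p=2$, expanding $(fX_g+gX_f)^2$ gives
\[ X_{fg}^2=f^2X_g^2+g^2X_f^2+X_{fg\{f,g\}}, \]
with the same conclusion. Finally, every element of $K$ has the form $f=a/b^p$ with $a,b\in A$, and $X_f^p=b^{-p^2}X_a^p$.
\end{proof}

\section{Lagrangian subfields}\label{sec:criterion}

This section proves Theorem~\ref{criterion}. Lagrangian subfields will be obtained by a maximality argument. For the converse we need to know that the pairs $(X_f,X_f^p)$, which are orthogonal for $\omega$, are not all orthogonal for any form that is not a multiple of $\omega$.

\begin{Proposition}\label{orthogonal}
Let $K$ be a Poisson field with $[K:Z]=p^{2r}$. Let $\beta\in\Kb\otimes_K\Omega^2$ satisfy
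\[ \beta(X_f,X_f^p)=0\qquad\text{for all }f\in K. \]
Then $\beta$ is a $\Kb$-multiple of $\omega$.
\end{Proposition}

\begin{proof}
We may assume that $r\geq1$. By expanding $\beta$ in a basis of $\Kb$ over $K$, we may also assume that $\beta\in\Omega^2$. Consider
\[ B=\Kb\otimes_ZK=\Kb[s_1,\dots,s_{2r}]/(s_1^p,\dots,s_{2r}^p),\qquad s_i=1\otimes t_i-t_i\otimes1, \]
with maximal ideal $\m=(s_1,\dots,s_{2r})$. The bracket and the forms $\omega,\beta$ extend to $B$ by $\Kb$-linearity. The map $f\mapsto\beta(X_f,X_f^p)$ is a polynomial map from the finite-dimensional $Z$-vector space $K$ to itself. The field $Z$ is infinite, because $K$ is imperfect. Hence $\beta(X_f,X_f^p)=0$ for all $f\in B$.

We now evaluate at the closed point $0$ of $B$. Let $\omega_0,\beta_0$ be the resulting forms on the tangent space. Take tangent vectors $u\neq0$ and $v$ with $\omega_0(u,v)=0$. Choose linear forms $h,l,s$ in the $s_i$ such that
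\[ X_h(0)=u,\qquad X_l(0)=v,\qquad s(u)=1. \]
Then $l(u)=\omega_0(v,u)=0$. Put $g=s^{p-1}l$. The derivation
\[ X_g=s^{p-1}X_l-s^{p-2}l\,X_s \]
maps $B$ into $\m^{p-1}$. In particular $X_{h+g}(0)=u$.

Expand $(X_h+X_g)^p(b)$, for $b\in B$, as a sum of words of length $p$. A derivation lowers the $\m$-adic order by at most one. So a word in which some $X_g$ is followed by fewer than $p-1$ further derivations takes a value in $\m$. Modulo $\m$, only $X_h^p(b)$ and $X_h^{p-1}(X_g(b))$ remain. Since $s(u)=1$ and $l(u)=0$, the second of these has the value $(p-1)!\,X_l(b)(0)$. Thus
\[ X_{h+g}^p(0)=X_h^p(0)-v. \]
Comparing the hypothesis for $h$ and for $h+g$, we get $\beta_0(u,v)=0$.

We have shown that $\beta_0(u,-)$ is a multiple of $\omega_0(u,-)$ for every $u$. An endomorphism for which every nonzero vector is an eigenvector is scalar, so $\beta_0$ is a multiple of $\omega_0$. Evaluation at $0$ restricts to the inclusion $K\subset\Kb$ on $1\otimes K$. Hence $\beta$ is a multiple of $\omega$.
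\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The implications $(1)\Rightarrow(2)$ and $(4)\Rightarrow(5)$ are immediate.

\smallskip\noindent
$(2)\Rightarrow(3)$. Let $f\in K$ and choose a Lagrangian subfield $L$ containing it. By~(\ref{lagrangian}), both $X_f$ and $X_f^p$ lie in $\Der_L(K)=\cL\subset\cS$. As $f$ is arbitrary, $\cS$ is closed under $p$-th powers by~(\ref{powers}). Hence $[K:Z]=p^{2r}$ by~(\ref{form}).

The form $\omega$ vanishes on $\cL$, so it maps to zero in $\Omega^2_{K/L}$. The map $\Omega^\bullet_{K/Z}\to\Omega^\bullet_{K/L}$ is the identity in degree zero and commutes with $\kappa_X$ for $X\in\cL$. By~\eqref{Cdef}, the form $C\omega$ vanishes on $\cL$ too. Thus $C\omega(X_f,X_f^p)=0$ for all $f$, and Proposition~\ref{orthogonal} applies.

\smallskip\noindent
$(3)\Rightarrow(4)$. We may assume that $r\geq1$. Then $z=\mu^p$ lies in $Z$, by~\eqref{Cdef}. Let $f\neq0$ and $X=X_f$. Since $\Lie_X\iota_X\omega=d(X(f))=0$, the form
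\[ \eta=\iota_{X^p}\omega=\kappa_X\omega \]
is closed. For every $Y\in T$ we have
\[ \kappa_Y\eta=C\omega(X,Y)^p=z\,Y(f)^p. \]
By Lemma~\ref{kappa}(a), the closed form $zf^{p-1}df=zf^p\cdot df/f$ has the same image under every $\kappa_Y$. By Lemma~\ref{kappa}(b), $\eta=zf^{p-1}df+dg$ for some $g\in K$. This says that $X_f^p=zf^{p-1}X_f+X_g$.

\smallskip\noindent
$(5)\Rightarrow(1)$. A subset in involution generates over $Z$ a subfield in involution. Let $L$ be a maximal subfield in involution containing it. By maximality, every element that Poisson commutes with $L$ lies in $L$.

Let $\cL$ be the $K$-span of the $X_f$ with $f\in L$. These derivations commute, so $\cL$ is closed under brackets. For $f\in L$, write $X_f^p=aX_f+X_g$. Both $X_f$ and $X_f^p$ kill $L$, hence so does $X_g$. Therefore $g\in L$ and $X_f^p\in\cL$. By~(\ref{powers}), $\cL$ is closed under $p$-th powers. Its field of constants is $L$, so Jacobson's theorem gives
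\[ [K:L]=p^{\dim_K\cL}. \]
The two inequalities in~(\ref{lagrangian}) now show that $[K:L]=p^r$.
\end{proof}

\para\textbf{Remark.}
Condition (3) holds with $\mu=0$ on every symplectic variety whose form is exact, such as a cotangent bundle $T^*Y$. It holds with $\mu=1$ for a nondegenerate form $\sum c_{ij}\,d\log t_i\wedge d\log t_j$ with $c_{ij}\in\Fp$. The first case has a familiar quantum counterpart. Crystalline differential operators on $Y$ form an Azumaya algebra of degree $p^{\dim Y}$~\cite{BMR}. So any commuting operators lie in a maximal subfield of its skew field of fractions, of degree $p^{\dim Y}$ over the center. Lagrangian subfields play the part of these splitting fields.

\section{Applications to integrable systems}\label{sec:applications}

We apply the criterion to Lie algebras, to projective symplectic varieties, and to a sequence of Poisson fields attached to a $p$-adic Hamiltonian.

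\heading{The Mishchenko--Fomenko conjecture}

\noindent
The next statement contains Theorem~\ref{MF}. It also applies to all irreducible Poisson subvarieties of $\g^*$, however singular.

\begin{Theorem}\label{MFgeneral}
Let $\g$ be a finite-dimensional restricted Lie algebra over a field $k$ of characteristic $p$, and let $P\subset S(\g)$ be a prime Poisson ideal. Then every independent family in involution in $A=S(\g)/P$ extends to a complete family in $A$.
\end{Theorem}

\begin{proof}
For $x\in\g$, the derivations $X_x^p$ and $X_{x^{[p]}}$ agree on $\g$, and hence on $A$. Thus $A^\natural$ contains $k$ and the image of $\g$. By Lemma~\ref{subring}, $\Frac A$ satisfies condition (5) of Theorem~\ref{criterion}. The result follows from that theorem and Lemma~\ref{complete}.
\end{proof}

\noindent
For $P=0$ we have $d=\dim\g$ and $2r=\dim\g-\ind\g$. A complete family then has $d-r=b(\g)$ members, which proves Theorem~\ref{MF}.

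\para\label{nonrestricted}\textbf{Example.}
Let $\lambda\in k\setminus\Fp$, and let $\g$ have a basis $y,x_1,x_2$ with
\[ [y,x_1]=x_1,\qquad[y,x_2]=\lambda x_2,\qquad[x_1,x_2]=0. \]
The field $K=k(y,x_1,x_2)$ has rank $2$. The kernel of $X_y$ is $k(y,x_1^p,x_2^p)$, which has index $p^2$. So $y$ lies in no Lagrangian subfield, and the restrictedness of $\g$ cannot be dropped from Theorem~\ref{MF}. This algebra does have a complete family, namely $x_1,x_2$.

\heading{Lagrangian fibrations}

\begin{proof}[Proof of Theorem~\ref{fibration}]
Let $k$ be the ground field and $\omega$ the symplectic form. Then $K=k(M)$ is a Poisson field of rank $2n$ with $Z=K^p$. If $X,Y$ are regular vector fields on an open subset of $M$, then $\kappa_Y\kappa_X\omega$ is regular there. By normality, so is its $p$-th root $C\omega(X,Y)\in K$. Hence $C\omega\in H^0(M,\Omega^2_M)=k\omega$, and condition (3) holds.

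Let $f_1,\dots,f_n\in K$ be a complete family. It extends to a separating transcendence basis of $K$ over $k$. Let $E$ be the algebraic closure of $k(f_1,\dots,f_n)$ in $K$. Then $E$ is finite and separable over $k(f_1,\dots,f_n)$, and $K$ is a regular extension of $E$. For a variety $B$ with function field $E$, the map $M\dashrightarrow B$ is therefore separable with geometrically integral generic fiber. Its relative tangent space at the generic point is the common kernel of the $df_i$. This kernel is spanned by $X_{f_1},\dots,X_{f_n}$, so $\omega$ vanishes on it.
\end{proof}

\noindent
The proof allows any rational function with nonzero differential to be taken as $f_1$.

\para\textbf{Example.}
Some condition on the form is needed. Let $M$ be an ordinary abelian variety of dimension $2n\geq4$, and choose a basis $\alpha_i$ of $H^0(M,\Omega^1_M)$ fixed by the Cartier operator. Take a nondegenerate form $\omega=\sum_{i<j}c_{ij}\,\alpha_i\wedge\alpha_j$ whose coefficients $c_{ij}\in k$ are linearly independent over $\Fp$. By the Moore determinant, the iterates
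\[ C^m\omega=\sum_{i<j}c_{ij}^{1/p^m}\alpha_i\wedge\alpha_j,\qquad m\geq0, \]
span $H^0(M,\Omega^2_M)$. The Cartier operator commutes with restriction to smooth subvarieties. If $\omega$ vanishes on the smooth locus of a subvariety $Y$, then so does every $\alpha_i\wedge\alpha_j$, and hence $\dim Y\leq1$. Thus $(M,\omega)$ has no Lagrangian subvariety at all.

\heading{First integrals over the Witt vectors}

\noindent
We keep the notation of Theorem~\ref{padic} and assume that the $\lambda_i$ are linearly independent over $\Fp$ modulo $p$. The idea is to lift the first integrals modulo $p$ to a subring of $R$, divide the bracket on that subring by $p$, and repeat.

\para\label{weights}
Let $I=(x_1,\dots,x_n,y_1,\dots,y_n)\subset R$. The \emph{weight} of a monomial $x^ay^b$ is $w=b-a\in\ZZ^n$. The derivation $X_H$ preserves the powers of $I$. On the associated graded ring it multiplies a monomial of weight $w$ by $\langle\lambda,w\rangle=\sum\lambda_iw_i$. Our assumption implies that, for every $e\geq0$,
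\begin{equation}\label{divisible}
\langle\lambda,w\rangle\in p^eW\quad\Longleftrightarrow\quad w\in p^e\ZZ^n.
\end{equation}

Put $\widehat R=W[1/p][[x,y]]$. Decompose each $\widehat R/I^m\widehat R$ into generalized eigenspaces of $X_H$ and pass to the limit. This expresses $\widehat R$ as a product of closed subspaces $V_w$, where $V_w$ belongs to the eigenvalue $\langle\lambda,w\rangle$. These eigenvalues are distinct. Since $X_H$ is a derivation for both the product and the bracket,
\[ V_wV_{w'}\subset V_{w+w'},\qquad\{V_w,V_{w'}\}\subset V_{w+w'}. \]
Also $H\in V_0$.

Let $P_e$ be the projection onto the product of the $V_w$ with $w\in p^e\ZZ^n$. It preserves the $I$-adic filtration. On the associated graded ring it induces the projection onto the monomials with weights in $p^e\ZZ^n$. For $f\in P_e\widehat R$ and $g\in\widehat R$ we have
\begin{equation}\label{linear}
P_e(fg)=fP_e(g),\qquad P_e\{f,g\}=\{f,P_e(g)\}.
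\end{equation}
Finally, put $R_e=R\cap P_e\widehat R$. This is a Poisson subalgebra containing $H$, and $R/R_e$ is torsion-free.

\begin{Proposition}\label{induction}
For every $e\geq0$ we have $P_e(R)\subset R$ and $\{R_e,R_e\}\subset p^eR_e$.
\end{Proposition}

\begin{proof}
The ring $A_e=R_e/pR_e$ is a subring of $k[[x,y]]$. Let $K_e$ be its fraction field. We prove the two assertions by induction, together with the equality $[K_e:K_e^p]=p^{2n}$. All three hold for $e=0$. Assume them for $e$.

\smallskip\noindent
\emph{The next projection.} The operator $Y_e=p^{-e}X_H$ preserves $R_e$, and hence the lattice $P_e(R/I^m)$ for every $m$. Its eigenvalues there have the form $p^{-e}\langle\lambda,w\rangle$. By~\eqref{divisible}, they lie in $pW$ if $w\in p^{e+1}\ZZ^n$ and are units otherwise. The two corresponding factors of the characteristic polynomial are coprime modulo $p$. So on this lattice $P_{e+1}$ is a polynomial in $Y_e$ with coefficients in $W$. Passing to the limit, we get $P_{e+1}(R)\subset R$ and
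\begin{equation}\label{fitting}
R_e=R_{e+1}\oplus N_e,\qquad N_e=(P_e-P_{e+1})R,
\end{equation}
where $Y_e$ preserves both summands and is bijective on $N_e$.

In particular, the kernel of $Y_e$ on $A_e$ lies in $A_{e+1}$. This gives $K_e^p\subset K_{e+1}\subset K_e$. The degree of imperfection is unchanged by finite extensions, so $[K_{e+1}:K_{e+1}^p]=p^{2n}$.

\smallskip\noindent
\emph{The divided bracket is nondegenerate.} Give $A_e$ and $K_e$ the bracket induced by $p^{-e}\{-,-\}$. The Hamiltonian derivation of the image of $H$ is then $Y_e$. Consider the $2n$ elements
\[ P_e(x_iy_i),\qquad P_e(x_i^{p^e})\qquad(1\leq i\leq n). \]
Their initial forms are $x_iy_i$ and $x_i^{p^e}$. We have
\[ p^{-e}\{x_i^{p^e},x_jy_j\}=\delta_{ij}x_i^{p^e}, \]
and the brackets within each of the two groups of initial forms vanish. Hence the determinant of the matrix of divided brackets of our $2n$ elements has initial form $\prod_ix_i^{2p^e}$. So $K_e$ has rank $2n$. Since $[K_e:K_e^p]=p^{2n}$, its center is $K_e^p$. Let $\omega_e$ be its symplectic form.

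\smallskip\noindent
\emph{The form $\omega_e$ is exact.} The derivation $D=\sum x_i\,\partial/\partial x_i$ of $R$ satisfies
\begin{equation}\label{euler}
D\{f,g\}=\{Df,g\}+\{f,Dg\}-\{f,g\}.
\end{equation}
By~\eqref{linear}, the map $D_e=P_e\circ D$ is a derivation of $R_e$ satisfying the same identity. After division by $p^e$, the identity holds on $K_e$ for the divided bracket. There it reads $[D_e,X_f]=X_{D_ef}-X_f$. Applying $\Lie_{D_e}$ to the equation $\iota_{X_f}\omega_e=df$, we find $\Lie_{D_e}\omega_e=\omega_e$. Thus $\omega_e=d\iota_{D_e}\omega_e$ and $C\omega_e=0$.

\smallskip\noindent
\emph{Conclusion.} By Theorem~\ref{criterion}, the image of $H$ lies in a Lagrangian subfield $L\subset K_e$, of index $p^n$. Since $L\supset K_e^p$, the field $L$ is the fraction field of $L\cap A_e$. This ring is killed by $Y_e$, so $L\subset K_{e+1}$.

On the other hand, the $p^n$ elements
\[ P_e(x^{p^ea})\in A_e,\qquad a\in\{0,\dots,p-1\}^n, \]
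are linearly independent over $A_{e+1}$. Indeed, the initial form of a nonzero element of $A_{e+1}$ involves only weights in $p^{e+1}\ZZ^n$, while the weights $-p^ea$ are distinct modulo $p^{e+1}\ZZ^n$. So initial forms cannot cancel in a linear relation. It follows that $[K_e:K_{e+1}]\geq p^n$, and hence $K_{e+1}=L$.

The divided bracket therefore vanishes on $A_{e+1}$. This means that
\[ \{R_{e+1},R_{e+1}\}\subset p^{e+1}R_e\cap R_{e+1}=p^{e+1}R_{e+1}, \]
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{padic}]
(a) Let $P_\infty$ be the projection onto $V_0$. It agrees with $P_e$ modulo $I^m$ as soon as $p^e\geq m$. By Proposition~\ref{induction}, $P_\infty(R)\subset R$. Put
\[ J_i=P_\infty(x_iy_i)=x_iy_i+O(3). \]
The elements $H,J_1,\dots,J_n$ lie in every $R_e$. Their brackets are divisible by every power of $p$, so they vanish. Power series with coefficients in $W$ converge on the open unit polydisc. The $J_i$ are independent, even modulo $p$, because $\det(\partial J_i/\partial y_j)$ has initial form $x_1\cdots x_n$.

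\smallskip\noindent
(b) Let $H$ be a polynomial and put $q=p^{2e}$. The ring $S=(W/q)[x,y]$ is a finite module over the noetherian subring $S_0$ generated over $W/q$ by the $x_i^q$ and $y_i^q$. The endomorphism $X_H$ of $S$ is $S_0$-linear. The completion of $S$ along the ideal $(x_i^q,y_i^q)$ is $R/qR$. Since completion is exact on finite modules, the kernel of $X_H$ on $S$ is dense in its kernel on $R/qR$. Approximating $J_i$, we obtain polynomials $F_i=x_iy_i+O(3)$ over $W$ with
\[ X_H(F_i)\in p^{2e}R. \]
By~\eqref{fitting}, $R=R_e\oplus N_0\oplus\dots\oplus N_{e-1}$, and $X_H$ acts on $N_j$ as $p^j$ times an automorphism. Hence the component of $F_i$ in $N_j$ is divisible by $p^{2e-j}$. So $F_i\in R_e+p^eR$. Proposition~\ref{induction} now shows that $\{F_i,F_j\}\in p^eR$.

\smallskip
Finally, suppose that the $\lambda_i$ are linearly dependent over $\Fp$ modulo $p$. Choose $a\in\ZZ_{\geq0}^n$ with $\sum a_j\geq3$ such that $\langle\lambda,a\rangle\in pW$ and some $a_i$ is prime to $p$. Take
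\[ H=\sum_j\lambda_jx_jy_j+x^a. \]
Let $J=x_iy_i+O(3)\in R$, and let $c$ be the coefficient of $x^a$ in $J$. The coefficient of $x^a$ in $\{H,J\}$ is $a_i-\langle\lambda,a\rangle c$, which is a unit. Thus $J$ is not a first integral even modulo $p$.
\end{proof}

\para\textbf{Remark.}
The degrees of the polynomials in part (b) depend on $e$, and the proof gives no uniform bound for them. In particular, Theorem~\ref{padic} does not produce algebraic first integrals in characteristic zero. What survives in the limit are the power series of part (a).

\end{document}
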